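\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{FirstAgain}{Lemma \ref{lm:rows}}
\newtheorem*{SecondAgain}{Lemma \ref{lm:powerset}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\AK}{\mathbf{AK}_2}
\newcommand{\px}{\mathtt{x}}
\newcommand{\py}{\mathtt{y}}
\newcommand{\pp}{\mathtt{p}}
\newcommand{\tf}{\phi_{\W,s}}

\title[Dominoes row by row]{Dominoes row by row: A short proof of
undecidability for associative modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Knudstorp's theorem that no class of Boolean
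algebras with an associative operator that includes the complex algebra of
$(\Pow(\N),\cup)$ has a decidable equational theory. The reduction uses two
formula schemes and builds a tiling one row at a time. It needs only the
elementary, origin-constrained form of the domino problem.
\end{abstract}

\maketitle

\section{Introduction}

Boolean algebras with operators (BAOs) and their relational representation
go back to J\'onsson and Tarski \cite{JT}. In the 1990s, Kurucz, N\'emeti,
Sain and Simon \cite{KNSS} showed that a single associative binary operator
is enough for undecidability. Knudstorp \cite{K} recently proved that
undecidability persists throughout an interval: it holds for every logic
between the least associative normal modal logic and the logic of the frame
$(\Pow(\N),\cup)$. Among other things, this answered the question of Goranko
and Vakarelov \cite{GV} whether hyperboolean modal logic is decidable.

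Knudstorp's proof encodes Wang tilings by a formula with fourteen boxed
conjuncts. A tiling is extracted from a countermodel by four successive
inductions, which produce two axes, a staircase, a grid, and the parities of
the grid points. Related encodings have been given for the logic of bunched
implications by Galatos, Jipsen, Knudstorp and Ramanayake \cite{GJKR}, and
for relevant logics by Knudstorp \cite{Krel}. These rely on residuals of the
product, which the modal language lacks, and we know of no proof of the modal
theorem other than the original.

Here we prove the same theorem with two formula schemes and one observation.
Suppose that each point of a sequence $a_0,a_1,\dots$ arises from the next by
multiplying once on the right and once on the left. Stop halfway, after the
multiplication on the right. By associativity, the halfway points form a
sequence of the same kind. We treat the first sequence as a row of a tiling
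and the second as the row above it, and repeat.

The overall plan is that of \cite{K}: for each instance $(\W,s)$ of a tiling
problem we write down a formula $\tf$ such that
\[
\begin{array}{c}\text{some associative}\\ \text{frame refutes }\tf\end{array}
\;\Longrightarrow\;
\begin{array}{c}(\W,s)\\ \text{has a tiling}\end{array}
\;\Longrightarrow\;
\begin{array}{c}(\Pow(\N),\cup)\\ \text{refutes }\tf.\end{array}
\]
Two further ideas are taken from \cite{K}. Left and right multiplication
serve as commuting moves, and a cofinite set represents a position through
the numbers of even and of odd integers it omits. What is new is the formula,
together with the argument for the first implication.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:method} states the
two implications as lemmas and derives the theorem, and
Section~\ref{sec:proofs} proves the lemmas. Section~\ref{sec:features}
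compares the argument with its predecessors. The only results we assume are
the classical Theorems~\ref{th:JT} and~\ref{th:wang}.

\section{Preliminaries}\label{sec:prelim}

\begin{Definition}[Logics and algebras]
Formulas are built from propositional letters with the Boolean connectives
and constants and a binary diamond $\circ$. A normal modal logic in this
language is \emph{associative} if it contains
$(p\circ q)\circ r\leftrightarrow p\circ(q\circ r)$, and $\AK$ is the least
such logic. An \emph{associative BAO} is a Boolean algebra with an
associative binary operation $\circ$ that preserves finite joins, the empty
one included, in each argument.
\end{Definition}

We also read formulas as terms. By the Lindenbaum--Tarski construction,
$\varphi\in\AK$ iff $\varphi\approx\top$ holds in all associative BAOs.

\begin{Definition}[Frames and models]
Let $X$ be a set with a map $\cdot:X\times X\to\Pow(X)$. For $A,B\subseteq X$
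put $A\cdot B=\bigcup\{a\cdot b\mid a\in A,\ b\in B\}$, and in such products
write $a$ for $\{a\}$. We call $\mathbb F=(X,\cdot)$ an \emph{associative
frame} if this operation on $\Pow(X)$ is associative. The Boolean algebra
$\Pow(X)$ with this operation is then an associative BAO, the \emph{complex
algebra} $\mathbb F^+$.

A \emph{model} on $\mathbb F$ assigns a set $\|p\|\subseteq X$ to each letter
$p$. This extends to all formulas by the Boolean set operations and
$\|\varphi\circ\psi\|=\|\varphi\|\cdot\|\psi\|$. We write $a\Vdash\varphi$
for $a\in\|\varphi\|$. The frame \emph{refutes} $\varphi$ if
$\|\varphi\|\neq X$ in some model on it, that is, if $\varphi\approx\top$
fails in $\mathbb F^+$. The formulas it does not refute form its logic,
$\mathrm{Log}(\mathbb F)$.
\end{Definition}

We omit brackets in iterated products. A semigroup is regarded as a frame
whose products are singletons. Thus in $(\Pow(\N),\cup)$, a set satisfies
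$\varphi\circ\psi$ iff it is the union of a set satisfying $\varphi$ and a
set satisfying $\psi$.

\begin{Theorem}[\cite{JT}; see also {\cite[Ch.~5]{BRV}}]\label{th:JT}
Every associative BAO embeds into the complex algebra of an associative
frame. Hence every formula outside $\AK$ is refuted by an associative frame.
\end{Theorem}

\section{Method and scope}\label{sec:method}

\begin{Definition}[Origin-constrained tiling]
A \emph{tile} $t$ is a quadruple $(t_u,t_d,t_l,t_r)$ of natural numbers, the
colours of its upper, lower, left and right sides. An \emph{instance} is a
pair $(\W,s)$ with $\W$ a finite set of tiles and $s\in\W$. A \emph{tiling}
for it is a map $\tau:\N^2\to\W$ with $\tau(0,0)=s$ such that, for all $m,n$,
\[
\tau(m,n)_r=\tau(m+1,n)_l\qquad\text{and}\qquad\tau(m,n)_u=\tau(m,n+1)_d .
\]
\end{Definition}

\begin{Theorem}[\cite{Buchi,Wang}; see also {\cite[\S3.1]{BGG}}]\label{th:wang}
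It is undecidable whether a given instance $(\W,s)$ has a tiling.
\end{Theorem}

This is the easy form of the domino problem, in which the rows of a tiling
simply list the configurations of a Turing machine. It also follows from the
much harder theorem of Berger \cite{Berger} used in \cite{K}, where no tile
is prescribed, by trying each $s\in\W$.

Definition~\ref{def:formula} computes a formula $\tf$ from each instance, and
we shall prove the following about it.

\begin{Lemma}\label{lm:rows}
If an associative frame refutes $\tf$, then $(\W,s)$ has a tiling.
\end{Lemma}

\begin{Lemma}\label{lm:powerset}
If $(\W,s)$ has a tiling, then $(\Pow(\N),\cup)$ refutes $\tf$.
\end{Lemma}

\begin{Theorem}[Knudstorp \cite{K}]\label{th:main}
Every class $\mathsf V$ of associative BAOs with
$(\Pow(\N),\cup)^+\in\mathsf V$ has an undecidable equational theory.
Every associative normal modal logic
$\mathbf L\subseteq\mathrm{Log}(\Pow(\N),\cup)$ is undecidable.
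\end{Theorem}

\begin{proof}
Let $\mathbf L$ be any set of formulas with
$\AK\subseteq\mathbf L\subseteq\mathrm{Log}(\Pow(\N),\cup)$. If $(\W,s)$ has
no tiling, then $\tf\in\AK\subseteq\mathbf L$ by Lemma~\ref{lm:rows} and
Theorem~\ref{th:JT}. If it has one, then $\tf\notin\mathbf L$ by
Lemma~\ref{lm:powerset}. So $\mathbf L$ is undecidable by
Theorem~\ref{th:wang}. For the algebraic statement, take
$\mathbf L=\{\varphi\mid\mathsf V\vDash\varphi\approx\top\}$.
\end{proof}

The applications drawn from this theorem in \cite{K} follow as they do there.
We recall two.

\begin{Corollary}[\cite{K}]
The modal logic of semilattices and hyperboolean modal logic are undecidable.
\end{Corollary}

\begin{proof}
The semilattices form a class of associative frames with $(\Pow(\N),\cup)$ as
a member, and so do the join-reducts of Boolean algebras.
Theorem~\ref{th:main} applies to the logics of both classes, and the second
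logic is the fragment of hyperboolean modal logic with only the join modality.
\end{proof}

\section{Proofs of the tiling lemmas}\label{sec:proofs}

Fix an instance $(\W,s)$. For $t,t'\in\W$ let
\[
F(t,t')=\{t''\in\W\mid t_r=t'_l\text{ and }t_u=t''_d\}.
\]
So $F(t,t')$ consists of the tiles that fit above $t$ if $t'$ fits to the
right of $t$, and is empty otherwise. The two matching conditions on $\tau$
together say that
\begin{equation}\label{eq:match}
\tau(m,n+1)\in F\bigl(\tau(m,n),\tau(m+1,n)\bigr)\qquad\text{for all }m,n\in\N.
\end{equation}

\begin{Definition}[Tiling formulas]\label{def:formula}
We use letters $\px$, $\py$, and $\pp^i_t$ for $t\in\W$ and
$i\in\mathbb Z/3\mathbb Z$. Superscripts are always read modulo $3$. For
$S\subseteq\W$ put $\pp^i_S=\bigvee_{t\in S}\pp^i_t$, which is $\bot$ when
$S$ is empty. Let $\theta$ be the conjunction, over all $t,t'\in\W$ and all
$i$, of
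\begin{align*}
&(\alpha) && \pp^i_t\to\bigl(\px\circ\pp^{i+2}_{\W}\circ\py\bigr),\\
&(\beta)  && \pp^i_t\to\neg\Bigl(\px\circ
   \bigl[(\pp^{i+2}_{t'}\circ\py)\land\neg\pp^{i+1}_{F(t,t')}\bigr]\Bigr),
\end{align*}
and let
\[
\tf\;=\;(\top\circ\pp^0_s\circ\top)\to(\top\circ\neg\theta\circ\top).
\]
\end{Definition}

Unfolded, $(\beta)$ holds at a point $a$ iff for all points $b$ and $c$ with
$a\in\|\px\|\cdot b$ and $b\in c\cdot\|\py\|$,
\begin{equation}\label{eq:beta}
a\Vdash\pp^i_t\ \text{ and }\ c\Vdash\pp^{i+2}_{t'}
\qquad\text{imply}\qquad b\Vdash\pp^{i+1}_{F(t,t')}.
\end{equation}
Thus $(\alpha)$ supplies paths of two steps, and $(\beta)$ labels their
midpoints.

\begin{FirstAgain}[Restated]
If an associative frame refutes $\tf$, then $(\W,s)$ has a tiling.
\end{FirstAgain}

\begin{proof}
Suppose that $z\nVdash\tf$ in a model on an associative frame $(X,\cdot)$,
and let
\[
M=\{a\in X\mid z\in X\cdot a\cdot X\}.
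\]
Since $z\Vdash\top\circ\pp^0_s\circ\top$, some point of $M$ satisfies
$\pp^0_s$. Since $z\nVdash\top\circ\neg\theta\circ\top$, every point of $M$
satisfies $\theta$. Moreover, $M$ is closed under factors: if $a\in M$ and
$a\in b\cdot c$, then $z\in X\cdot b\cdot c\cdot X$, and so $b,c\in M$.

Call $\rho:\N\to\W$ an \emph{$i$-row} if there are points
$a_0,a_1,\dots\in M$ such that
\[
a_m\Vdash\pp^{i+2m}_{\rho(m)}\qquad\text{and}\qquad
a_m\in\|\px\|\cdot a_{m+1}\cdot\|\py\|\qquad\text{for all }m.
\]

\emph{The first row.} Take $a_0\in M$ satisfying $\pp^0_s$ and put
$\rho(0)=s$. Given $a_m\in M$ satisfying $\pp^{2m}_{\rho(m)}$, scheme
$(\alpha)$ provides a tile $\rho(m+1)$ and a point
$a_{m+1}\Vdash\pp^{2m+2}_{\rho(m+1)}$ with
$a_m\in\|\px\|\cdot a_{m+1}\cdot\|\py\|$. By closure under factors,
$a_{m+1}\in M$. So there is a $0$-row that begins with $s$.

\emph{The next row.} Let $\rho$ be an $i$-row, witnessed by $a_0,a_1,\dots$.
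For each $m$, since $a_m\in\|\px\|\cdot(a_{m+1}\cdot\|\py\|)$, we can choose
$b_m$ with
\[
a_m\in\|\px\|\cdot b_m\qquad\text{and}\qquad b_m\in a_{m+1}\cdot\|\py\|
\]
(see Figure~\ref{fig:rows}). By closure under factors, $b_m\in M$. By
\eqref{eq:beta}, applied to $a_m,b_m,a_{m+1}$, there is a tile
\begin{equation}\label{eq:next}
\rho'(m)\in F\bigl(\rho(m),\rho(m+1)\bigr)
\end{equation}
with $b_m\Vdash\pp^{i+1+2m}_{\rho'(m)}$. By associativity,
\[
b_m\in a_{m+1}\cdot\|\py\|\subseteq(\|\px\|\cdot b_{m+1})\cdot\|\py\|
=\|\px\|\cdot(b_{m+1}\cdot\|\py\|).
\]
Hence $\rho'$ is an $(i+1)$-row, witnessed by $b_0,b_1,\dots$.

Starting from the first row $\rho_0$, choose successively
$\rho_{n+1}=\rho_n'$, and put $\tau(m,n)=\rho_n(m)$. Then $\tau(0,0)=s$, and
\eqref{eq:next} gives \eqref{eq:match}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,x=2.3cm,y=1.5cm]
\foreach \m in {0,1,2,3}{
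  \node (a\m) at (\m,0) {$a_{\m}$};
  \node (b\m) at (\m,1) {$b_{\m}$};
  \draw[->] (a\m) -- node[left]{\footnotesize$\px$} (b\m);}
\foreach \m/\n in {0/1,1/2,2/3}{
  \draw[->] (b\m) -- node[above]{\footnotesize$\py$} (a\n);
  \draw[->,dashed] (a\m) -- (a\n);
  \draw[->,dashed] (b\m) -- (b\n);}
\node at (3.4,0) {$\cdots$};
\node at (3.4,1) {$\cdots$};
\end{tikzpicture}
\caption{One row yields the next. A solid arrow removes an $\px$-factor on
the left or a $\py$-factor on the right. A dashed arrow removes one of each,
in either order.}
\label{fig:rows}
\end{figure}

\begin{SecondAgain}[Restated]
If $(\W,s)$ has a tiling, then $(\Pow(\N),\cup)$ refutes $\tf$.
\end{SecondAgain}

\begin{proof}
Let $\tau$ be a tiling. Say that $A\subseteq\N$ \emph{codes} $(m,n)\in\N^2$
if $A$ omits exactly $m+n$ even numbers and exactly $m$ odd numbers. A set
codes at most one pair. If $A$ codes $(m,n)$, $e\in A$ is even, and $o\in A$
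is odd, then
\begin{equation}\label{eq:code}
A\setminus\{e\}\text{ codes }(m,n+1)\qquad\text{and}\qquad
A\setminus\{e,o\}\text{ codes }(m+1,n).
\end{equation}
Define a model by
\begin{align*}
\|\px\|&=\{\{e\}\mid e\text{ even}\},\qquad
\|\py\|=\{\{o\}\mid o\text{ odd}\},\\
\|\pp^i_t\|&=\{A\mid A\text{ codes a pair }(m,n)\text{ with }\tau(m,n)=t,
 \text{ and }|\N\setminus A|\equiv i \ (\mathrm{mod}\ 3)\}.
\end{align*}
The set $\N$ codes $(0,0)$, so it satisfies $\pp^0_s$, and hence also
$\top\circ\pp^0_s\circ\top$. To see that $\N\nVdash\tf$, it is enough to show
that $\theta$ holds everywhere. So let $A\Vdash\pp^i_t$, where $A$ codes
$(m,n)$ and $t=\tau(m,n)$.

$(\alpha)$ Being cofinite, $A$ contains an even $e$ and an odd $o$. Then
$A=\{e\}\cup(A\setminus\{e,o\})\cup\{o\}$, and the middle set satisfies
$\pp^{i+2}_{\tau(m+1,n)}$ by \eqref{eq:code}.

$(\beta)$ We check \eqref{eq:beta}. Let $A=\{e\}\cup B$ and $B=C\cup\{o\}$,
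with $e$ even, $o$ odd, and $C\Vdash\pp^{i+2}_{t'}$. Then $C\subseteq A$ and
$A\setminus C\subseteq\{e,o\}$, while the superscripts give
$|A\setminus C|\equiv2\pmod 3$. Therefore $C=A\setminus\{e,o\}$ and
$B=A\setminus\{e\}$. By \eqref{eq:code}, $t'=\tau(m+1,n)$ and
$B\Vdash\pp^{i+1}_{\tau(m,n+1)}$. By \eqref{eq:match},
$\tau(m,n+1)\in F(t,t')$, so $B\Vdash\pp^{i+1}_{F(t,t')}$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{Remark}
For its applications to separation logic and to an extension of Skvortsov's
modal logic, \cite{K} uses two variants of Theorem~\ref{th:main}. In these,
$(\Pow(\N),\cup)$ is replaced by $(\Pow(\N),\uplus)$, where only disjoint
unions are defined, or by $(\Pow(\N)\setminus\{\varnothing\},\cup)$. The model
above serves for both. The decomposition used for $(\alpha)$ has disjoint,
non-empty parts, and the check of $(\beta)$ covers all decompositions.
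Finally, $\N\Vdash\top\circ\pp^0_s\circ\top$, because
$\N=\varnothing\uplus\N\uplus\varnothing$ in the one frame and
$\N=\N\cup\N\cup\N$ in the other.
\end{Remark}

\section{Features of the reduction}\label{sec:features}

We close by explaining why the stages of the earlier proofs are not needed,
and where the remaining ingredients come from.

First, the coordinates are sheared. In \cite{K}, the two directions of the
quadrant are left and right multiplication. The alternating path in
Figure~\ref{fig:rows} is then a staircase along the diagonal. It is
constructed from two axes, and the grid is filled in on both sides of it. In
\cite{Krel} only one side of a staircase is filled in, which gives finite
triangles, and K\H{o}nig's lemma finishes the argument. We also use only one
side, but our horizontal direction is a left and a right multiplication taken
together. The staircase then runs along the bottom row, which $(\alpha)$
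supplies directly, and the region to one side of it is the whole quadrant.

Second, idempotence is handled within the powerset model. Since
$A=\{e\}\cup A$ for $e\in A$, a step in $(\Pow(\N),\cup)$ need not move. The
formula of \cite{K} allows for this by giving each step two possible outcomes,
in each of four parity classes, and a further induction shows that the steps
of the grid do move. Four parity classes also appear in \cite{GJKR}. Using a
colouring to recognise proper steps is an old device, known for products of
modal logics as the chessboard trick \cite{Spaan,GKWZ}, and our superscripts
are an instance of it. The saving comes from making $(\beta)$ conditional on
the labels at \emph{both} ends of a path. Two steps remove $0$, $1$ or $2$
elements, so counting modulo $3$ detects when both have moved, and $(\beta)$
is silent about all other paths. As a result, the proof of
Lemma~\ref{lm:rows} has no case distinctions. It does not even require the
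letters $\pp^i_t$ to exclude one another. The price is three letters per
tile, where \cite{K} has one.

Third, $\theta$ is spread through the model by $\top\circ\neg\theta\circ\top$,
a kind of term familiar from relation algebras \cite[Part~II]{JT}. Closure of
$M$ under factors takes the place of the three-clause box of \cite{K} and its
transitive accessibility relation.

Lastly, the formula can name the tile at the origin at no cost. This removes
the dependence on Berger's theorem, and with it on the construction of
aperiodic tile sets.

\end{document}
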